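\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=3cm, bottom=3cm, inner=2.5cm, outer=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[A short proof of discrete unique continuation]{A short proof of discrete unique continuation for Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen, Pilod and Ramos recently showed that a one-dimensional Schr\"odinger equation with a Gevrey potential, or with a cubic nonlinearity, has no nontrivial solution with zeros at $\pm n^\alpha$ at time $0$ and at $\pm n^\beta$ at time $1$, for an explicit range of $(\alpha,\beta)$. We give a short proof that covers their whole range and treats both equations at once.

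The main step is a doubling argument: a bound on the first $N$ moments of the initial datum implies the same bound on its first $2N$ moments. It uses only Rolle's theorem and the usual contraction argument for the Cauchy problem in $L^2$. Like the original proof, ours ends with the Morgan-type theorem of Escauriaza, Kenig, Ponce and Vega.
\end{abstract}

\maketitle

\section{Introduction}

An experiment usually records a wave on a grid, and only at a few instants. This is the case for pulses in optical fibers and for Bose--Einstein condensates, which are both modeled by equations of the form
\begin{equation}\label{eq}
\partial_t u=i\big(\partial_x^2u+V(x,t)u+\lambda|u|^2u\big)\qquad\text{in }\R\times[0,1],
\end{equation}
with $V$ real-valued and $\lambda\in\R$. One would like to know whether a nonzero wave can escape such a measurement altogether. Writing $u_0=u(\cdot,0)$ and $u_1=u(\cdot,1)$, we ask for which $\alpha,\beta\in(0,1)$ the condition
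\begin{equation}\label{zeros}
u_0(\pm n^\alpha)=u_1(\pm n^\beta)=0\qquad\text{for all integers }n\ge1
\end{equation}
forces $u\equiv0$.

When $V=0$ and $\lambda=0$, this is a question about the zeros of a function and of its Fourier transform. Its study goes back to the interpolation formula of Radchenko and Viazovska \cite{RV} at the nodes $\pm\sqrt n$. Ramos and Sousa \cite{RS} obtained Fourier uniqueness in part of the triangle $\alpha+\beta<1$, and Kulikov, Nazarov and Sodin \cite{KNS} obtained it in all of the triangle. In the presence of a potential or a nonlinearity, Kehle and Ramos \cite{KR} treated logarithmically spaced zeros. Powers of integers were reached by Jensen, Pilod and Ramos \cite{JPR}.

The purpose of this note is to give a simpler proof of the two main theorems of \cite{JPR}. We combine them in one statement.

\begin{theorem}\label{main}
Let $\lambda\in\R$, $A\ge1$ and $\sigma\ge0$. Let $V$ be real-valued, with
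\begin{equation}\label{gevrey}
\|\partial_x^lV\|_{L^\infty(\R\times[0,1])}\le A^{l+1}(l!)^\sigma\qquad\text{for all }l\ge0
\end{equation}
and
\begin{equation}\label{decay}
\lim_{R\to+\infty}\int_0^1\sup_{|x|>R}|V(x,t)|\,dt=0 .
\end{equation}
Let $\alpha,\beta\in(0,1)$ satisfy
\begin{equation}\label{range}
\max\{1,\sigma\}\left(\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\beta}\right)<1 .
\end{equation}
If $u\in C([0,1]:H^1(\R))$ solves \eqref{eq} and satisfies \eqref{zeros}, then $u\equiv0$.
\end{theorem}

\begin{remark}
Taking $\lambda=0$ gives \cite[Theorem 1.1]{JPR}, and taking $V=0$, $\sigma=1$ gives \cite[Theorem 1.2]{JPR}. Those theorems concern the solution with datum $u_0\in H^1(\R)\cap L^2(x^2dx)$, which belongs to $C([0,1]:H^1(\R))$.
\end{remark}

\subsection*{Strategy of the proof}
We keep the general plan of \cite{JPR}. Decay at one time gives regularity at the other, measured with the vector field $\Gamma_t=x+2it\partial_x$. The zeros turn this regularity into better decay. Once the decay is strong enough, we conclude, as they do, with the following result.

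\begin{theorem}[{\cite[Corollary 1]{EKPV}}]\label{morgan}
Let $1<p<2$ and $\frac1p+\frac1q=1$. There is $N_p>0$ with the following property. Let $W$ be a bounded potential satisfying \eqref{decay}, and let $u\in C([0,1]:L^2(\R))$ solve $\partial_tu=i(\partial_x^2u+Wu)$. If
\[
\int_\R|u_0|^2e^{2c_0^p|x|^p/p}\,dx+\int_\R|u_1|^2e^{2c_1^q|x|^q/q}\,dx<\infty
\]
for some $c_0,c_1>0$ with $c_0c_1>N_p$, then $u\equiv0$.
\end{theorem}

What we simplify is the passage from the zeros to the decay, which occupies Sections 3--5 of \cite{JPR}. There the solution is first shown to be a Schwartz function. Its moments are then estimated using inequalities from \cite[Section 5]{KNS}, combined with a frequency decomposition for the potential and with two nested inductions in $H^1$ for the cubic term. We replace all of this by three steps.
\begin{itemize}
\item \emph{Zeros.} To exploit $k$ derivatives, we group the zeros in blocks of $k$ and apply Rolle's theorem on each block (Lemma \ref{lem:zeros}).
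\item \emph{Evolution.} We run the $L^2$ local existence proof in a norm given by a truncated power series in $\Gamma_t$, and halve the radius of the series after each time step (Proposition \ref{prop:flow}). The potential and the cubic term are handled together.
\item \emph{Doubling.} Suppose that $\|x^ku_0\|_{L^2}^{1/k}\le Bk^{\max\{1,\sigma\}}$ for $k\le N$. Going to time $1$ and back gives this bound for $k\le2N$, with $B$ replaced by a fixed multiple of $\sqrt B$. For large $B$ nothing is lost, so one induction proves both that the moments are finite and that they grow slowly.
\end{itemize}

The individual tools have a history. Rolle's theorem, and the idea of passing moment bounds back and forth between the two sides, appear in \cite{RS}; an $L^2$ form of that scheme is in \cite{KNS}. The vector field $\Gamma_t$ is classical \cite{HNT} and was brought to this problem in \cite{KR}. Norms built from all the powers of $\Gamma_t$ come from the theory of analytic smoothing; see \cite{HS,HO}. The $L^2$ theory of the Cauchy problem is due to Tsutsumi \cite{T}, and letting a radius of analyticity shrink in time is a familiar device; see \cite{KM}.

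\begin{remark}
Two side results of \cite{JPR} are neither used nor reproved here: the Schwartz regularity in the whole triangle $\alpha+\beta<1$, and the extension to higher powers indicated in a remark there. The extension to more general zero sets does follow from our proof; see Remark \ref{rem:general}.
\end{remark}

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:proof} contains the proof of Theorem \ref{main}.

\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, with the value $+\infty$ on distributions outside $L^2(\R)$. Solutions are understood in the sense of Duhamel's formula. We set
\[
s=\max\{1,\sigma\},\qquad a=\frac{1-\alpha}{\alpha},\qquad b=\frac{1-\beta}{\beta},
\]
so that \eqref{range} reads $\frac sa+\frac sb<1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mass and time reversal}\label{sub:sym}
Let $u\in C([0,1]:H^1(\R))$ solve \eqref{eq}. Since $V$ and $\lambda$ are real, pairing the equation with $u$ shows that $\|u(t)\|$ is constant. Moreover, $\overline{u(x,1-t)}$ solves \eqref{eq} with the same $\lambda$ and the potential $V(x,1-t)$. This symmetry preserves the hypotheses of Theorem \ref{main}, and exchanges $(|u_0|,\alpha)$ with $(|u_1|,\beta)$.

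\subsection{The Strichartz estimate}
By \cite{S}, there is an absolute constant $\kappa$ such that $\|e^{it\partial_x^2}f\|_{L^6(\R^2)}\le\kappa\|f\|$. For an interval $I=[t_0,t_0+\tau]$, put
\[
\|v\|_S=\max\Big\{\sup_{t\in I}\|v(t)\|,\ \kappa^{-1}\|v\|_{L^6(\R\times I)}\Big\}.
\]
The inequalities of Minkowski and H\"older give, respectively,
\begin{gather}
\Big\|e^{i(t-t_0)\partial_x^2}f+i\int_{t_0}^te^{i(t-t')\partial_x^2}G(t')\,dt'\Big\|_S\le\|f\|+\|G\|_{L^1(I:L^2)},\label{duhamel}\\
\|v_1v_2v_3\|_{L^1(I:L^2)}\le\tau^{1/2}\|v_1v_2v_3\|_{L^2(\R\times I)}\le\kappa^3\tau^{1/2}\|v_1\|_S\|v_2\|_S\|v_3\|_S.\label{holder}
\end{gather}

\subsection{The operator $\Gamma_t$}
On tempered distributions, $\Gamma_t=x+2it\partial_x$ satisfies
\begin{align}
\Gamma_t\,e^{i(t-t')\partial_x^2}&=e^{i(t-t')\partial_x^2}\,\Gamma_{t'},\label{commute}\\
\Gamma_t^kf&=e^{ix^2/4t}(2it\partial_x)^k\big(e^{-ix^2/4t}f\big)\qquad(t\ne0).\label{gauge}
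\end{align}
Let $t\neq0$, and suppose that $\Gamma_t^jf\in L^2$ for $0\le j\le k$. By \eqref{gauge}, $e^{-ix^2/4t}f\in H^k$, and the Leibniz rule gives
\begin{align}
\Gamma_t^k(Vf)&=\sum_{l=0}^k\binom kl(2it)^l(\partial_x^lV)\,\Gamma_t^{k-l}f,\label{leib1}\\
\Gamma_t^k(|f|^2f)&=\sum_{k_1+k_2+k_3=k}\frac{k!}{k_1!\,k_2!\,k_3!}(-1)^{k_3}\,\Gamma_t^{k_1}f\;\Gamma_t^{k_2}f\;\overline{\Gamma_t^{k_3}f}.\label{leib2}
\end{align}

\section{Proof of the unique continuation result}\label{sec:proof}

We first show that regularity and zeros give decay, and then that decay at time $0$ gives regularity at time $1$. The doubling argument combines the two.

\subsection{Decay from the zeros}

\begin{lemma}\label{lem:zeros}
Let $0<\beta<1$, $b=\frac{1-\beta}\beta$, and let $k\ge1$ be an integer. If $f\in H^k(\R)$ vanishes at $\pm n^\beta$ for all $n\ge1$, then
\[
\big\||x|^{bk}f\big\|\le11^k\|f^{(k)}\|+k^k\|f\|.
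\]
\end{lemma}

\begin{proof}
For $m\ge1$, the interval $I_m=[(mk)^\beta,((m+1)k)^\beta]$ contains at least $k$ zeros of $f$. Let $g$ be the real or the imaginary part of $f$. By Rolle's theorem, $g^{(k-1)}$ vanishes somewhere in $I_m$. Therefore
\[
\sup_{I_m}|g|\le\frac{|I_m|^{k-1}}{(k-1)!}\sup_{I_m}|g^{(k-1)}|\le\frac{|I_m|^{k-\frac12}}{(k-1)!}\|g^{(k)}\|_{L^2(I_m)}.
\]
The first inequality is the remainder formula for Lagrange interpolation at $k-1$ of the zeros (it is trivial if $k=1$), and the second is Cauchy--Schwarz.

Now $|I_m|\le k(mk)^{\beta-1}$, while $x^b\le(2mk)^{1-\beta}$ on $I_m$. Hence $x^b|I_m|\le2k$ on $I_m$, and
\[
\|x^{bk}f\|_{L^2(I_m)}\le\frac{(2k)^k}{(k-1)!}\|f^{(k)}\|_{L^2(I_m)}\le(4e)^k\|f^{(k)}\|_{L^2(I_m)},
\]
because $k^k\le e^kk!$ and $k\le2^k$. The same estimate holds on $-I_m$. Squaring and summing, we bound the contribution of $|x|\ge k^\beta$ by $11^k\|f^{(k)}\|$. For $|x|\le k^\beta$ we have $|x|^{bk}\le k^k$.
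\end{proof}

\subsection{The evolution of $\Gamma_t^ku$}
It is essential that the constant below depends on neither $B$ nor $N$.

\begin{proposition}\label{prop:flow}
Assume \eqref{gevrey}, and let $u\in C([0,1]:H^1(\R))$ solve \eqref{eq} with $\|u_0\|=1$. There is $K=K(A,s,\lambda)\ge1$ such that, for every $B\ge1$ and every integer $N\ge1$,
\[
\|x^ku_0\|\le(Bk^s)^k\quad(1\le k\le N)\qquad\Longrightarrow\qquad\|\Gamma_1^ku_1\|\le(KBk^s)^k\quad(1\le k\le N).
\]
\end{proposition}

\begin{proof}
Fix an integer $J=J(A,\lambda)\ge1$ so large that $\tau=1/J$ satisfies
\begin{equation}\label{tau}
6A\tau+27|\lambda|\kappa^3\tau^{1/2}\le\tfrac12,
\end{equation}
and define
\[
Y(t,\rho)=\sum_{k=1}^N\frac{\rho^k}{(k!)^s}\|\Gamma_t^ku(t)\|.
\]
We claim that, whenever $0<\rho\le\frac1{4A}$ and $I=[t_0,t_0+\tau]\subset[0,1]$,
\begin{equation}\label{step}
Y(t_0,\rho)\le1\qquad\Longrightarrow\qquad Y(t_0+\tau,\rho/2)\le1.
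\end{equation}
This implies the proposition. Indeed, for $\rho_0=(4Ae^sB)^{-1}$, the hypothesis and $k^k\le e^kk!$ give $Y(0,\rho_0)\le\sum_{k\ge1}4^{-k}\le1$. After $J$ applications of \eqref{step} we have $Y(1,2^{-J}\rho_0)\le1$. Since $k!\le k^k$, we may take $K=2^{J+2}Ae^s$.

To prove \eqref{step}, let $F(v)=Vv+\lambda|v|^2v$, and consider on $I$ the map and the norm
\[
\Phi v(t)=e^{i(t-t_0)\partial_x^2}u(t_0)+i\int_{t_0}^te^{i(t-t')\partial_x^2}F(v)(t')\,dt',\qquad
\tnorm v=\sum_{k=0}^N\frac{\rho^k}{(k!)^s}\|\Gamma_t^kv\|_S.
\]
The set $X=\{v\in C(I:L^2):\tnorm v\le3\}$ is complete for the distance $\|v-w\|_S$, because the $L^2$ and $L^6$ norms are lower semicontinuous under convergence of distributions.

Let $v\in X$. As $s\ge1$, the binomial and multinomial coefficients in \eqref{leib1} and \eqref{leib2} are at most their $s$-th powers. These two formulas and \eqref{holder} thus give
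\[
\sum_{k=0}^N\frac{\rho^k}{(k!)^s}\|\Gamma_t^kF(v)\|_{L^1(I:L^2)}
\le\tau\Big(\sum_{l\ge0}\frac{(2\rho)^l}{(l!)^s}\|\partial_x^lV\|_{L^\infty}\Big)\tnorm v+|\lambda|\kappa^3\tau^{1/2}\tnorm v^3.
\]
By \eqref{gevrey}, the sum over $l$ is at most $A\sum_l(2\rho A)^l\le2A$. So the right-hand side is at most $\frac12$ by \eqref{tau}. It follows from \eqref{commute} and \eqref{duhamel} that
\[
\tnorm{\Phi v}\le\|u(t_0)\|+Y(t_0,\rho)+\tfrac12\le3,
\]
that is, $\Phi$ maps $X$ into itself. Also, by \eqref{duhamel} and \eqref{holder},
\begin{equation}\label{lip}
\|\Phi v-\Phi w\|_S\le\big(A\tau+3M^2|\lambda|\kappa^3\tau^{1/2}\big)\|v-w\|_S\qquad\text{if }\|v\|_S,\|w\|_S\le M.
\end{equation}
Taking $M=3$ and using \eqref{tau}, we see that $\Phi$ is a contraction of $X$.

Its fixed point is $u|_I$. Indeed, $u|_I\in C(I:L^2)\cap L^6(\R\times I)$, and \eqref{lip}, applied on short subintervals, gives uniqueness of solutions in this class. Therefore $1+Y(t_0+\tau,\rho)\le\tnorm u\le3$. Since $Y$ has no term of order zero in $\rho$, we get $Y(t_0+\tau,\rho/2)\le\frac12Y(t_0+\tau,\rho)\le1$.
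\end{proof}

\subsection{Doubling and conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\not\equiv0$. Dividing $u$ by its conserved $L^2$ norm only changes $\lambda$, so we may assume that $\|u_0\|=\|u_1\|=1$. By time reversal we may also assume that $a\le b$. Then $\frac sa+\frac sb<1$ gives
\[
a>1,\qquad b>2s\ge2.
\]
For $j=0,1$ and $r>0$, set
\[
\mu_j(r)=\big\||x|^ru_j\big\|^{1/r}\in(0,+\infty].
\]
Since $|u_j|^2dx$ is a probability measure, $\mu_j$ is nondecreasing by H\"older's inequality.

\medskip
\noindent\emph{Step 1: from one time to the other.}
Let $C=7K$. For all $B\ge1$ and $N\ge1$, we have
\begin{align}
\mu_0(k)\le Bk^s\quad(1\le k\le N)\qquad&\Longrightarrow\qquad\mu_1(bk)\le(CBk^s)^{1/b}\quad(1\le k\le N),\label{forward}\\
\mu_1(k)\le Bk^s\quad(1\le k\le N)\qquad&\Longrightarrow\qquad\mu_0(ak)\le(CBk^s)^{1/a}\quad(1\le k\le N).\label{backward}
\end{align}
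Indeed, under the hypothesis of \eqref{forward}, Proposition \ref{prop:flow} and \eqref{gauge} show that $f=e^{-ix^2/4}u_1$ lies in $H^N$, with $\|f^{(k)}\|\le(KBk^s/2)^k$. Since $|f|=|u_1|$, Lemma \ref{lem:zeros} gives
\[
\mu_1(bk)^{bk}\le\big(\tfrac{11}2KBk^s\big)^k+k^k\le(CBk^s)^k.
\]
This is \eqref{forward}, and \eqref{backward} follows by the symmetry of Subsection \ref{sub:sym}.

\medskip
\noindent\emph{Step 2: doubling.}
Lemma \ref{lem:zeros}, applied to $u_0\in H^1$ with $k=1$ and the exponent $\alpha$, shows that $\mu_0(1)\le\mu_0(a)<\infty$. Fix $B=\max\{C^3,\mu_0(1)\}$. Then the bound
\begin{equation}\label{ind}
\mu_0(k)\le Bk^s\qquad(1\le k\le N)
\end{equation}
holds for $N=1$. Assume that it holds for some $N$. Given an integer $1\le m\le2N$, let $k=\lceil m/2\rceil$. Since $b\ge2$, \eqref{forward} yields
\begin{equation}\label{root}
\mu_1(m)\le\mu_1(bk)\le(CBk^s)^{1/b}\le\sqrt{CB}\,m^s.
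\end{equation}
We can now apply \eqref{backward} with $\sqrt{CB}$ and $2N$ in place of $B$ and $N$. Since $a\ge1$ and $B\ge C^3$,
\[
\mu_0(m)\le\mu_0(am)\le C\sqrt{CB}\,m^s\le Bm^s\qquad(1\le m\le2N).
\]
This is \eqref{ind} with $2N$ in place of $N$. By induction, \eqref{ind} and \eqref{root} hold for all orders. As $\sqrt{CB}\le B$, the hypotheses of \eqref{forward} and \eqref{backward} are satisfied for every $N$. Using their conclusions with $k=\lceil r/2\rceil\le r$, we obtain
\begin{equation}\label{moments}
\mu_0(r/2)\le CB\,r^{s/a},\qquad\mu_1(r/2)\le CB\,r^{s/b}\qquad\text{for all real }r\ge1.
\end{equation}

\medskip
\noindent\emph{Step 3: the uncertainty principle.}
Choose $q$ with $\frac sb<\frac1q<\min\{\frac12,1-\frac sa\}$, and let $p$ be the conjugate exponent. Then $1<p<2$, $ps/a<1$ and $qs/b<1$. By \eqref{moments} and $n!\ge(n/e)^n$, for every $c>0$,
\[
\int_\R e^{c|x|^p}|u_0|^2\,dx=1+\sum_{n\ge1}\frac{c^n}{n!}\,\mu_0(pn/2)^{pn}\le1+\sum_{n\ge1}\left(\frac{ec\,(CB)^p(pn)^{ps/a}}{n}\right)^n<\infty.
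\]
In the same way, $\int_\R e^{c|x|^q}|u_1|^2\,dx<\infty$ for every $c>0$.

Finally, $u$ solves the linear equation with potential $W=V+\lambda|u|^2$. Since $u\in C([0,1]:H^1(\R))$, the function $u$ is bounded and each $u(\cdot,t)$ tends to zero at infinity. Hence $W$ is bounded and, by dominated convergence, satisfies \eqref{decay}. Theorem \ref{morgan} gives $u\equiv0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:general}
The zeros enter only through Lemma \ref{lem:zeros}. Replace the points $\pm n^\beta$ by a strictly increasing sequence $(\gamma_j)_{j\in\mathbb Z}$, unbounded in both directions, with $\sup_j|\gamma_j|^b(\gamma_{j+1}-\gamma_j)<\infty$. On each half-line, the numbers $|\gamma_j|^{1/\beta}=|\gamma_j|^{1+b}$ have bounded gaps. So there is $L\ge1$ such that each interval $\pm[(Lmk)^\beta,(L(m+1)k)^\beta]$ contains $k$ of the points $\gamma_j$. The proof of the lemma then gives the same estimate with an extra factor $L^k$ on the right, which only changes $C$. The same can be done at time $0$, and this recovers \cite[Corollary 1.2]{JPR}.
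\end{remark}

\end{document}
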